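\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}
\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\begin{document}
\title[Quasiparabolic sets and a conjecture of Rains and Vazirani]
{On quasiparabolic sets of simply laced affine Weyl groups and a conjecture of Rains and Vazirani}
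\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be a Coxeter system. Rains and Vazirani introduced a class of $W$-sets, called quasiparabolic, whose permutation modules deform to modules over the Hecke algebra of $W$. They conjectured that these modules have bar operators whenever the set is bounded below, which would give them Kazhdan--Lusztig bases. In this paper we prove the conjecture for every quasiparabolic set of every simply laced affine Weyl group, and of every Coxeter group of type $T_{p,q,r}$. The proof rests on an analogue of Matsumoto's theorem for quasiparabolic sets. In type $\widetilde D_n$ this theorem involves transformations of unbounded length, which we handle with the centre of an affine Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and set of reflections $R$. For $I\subseteq S$ let $W_I$ be the subgroup generated by $I$.

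\begin{dfn}[{\cite[\S2]{RV}}]
Let $X$ be a $W$-set with a function $\hgt:X\to\Z$ such that $|\hgt(cx)-\hgt(x)|\le1$ for all $c\in S$, $x\in X$. It is \emph{quasiparabolic} if for all $r\in R$, $c\in S$ and $x\in X$:
\begin{enumerate}
\item[(QP1)] if $\hgt(rx)=\hgt(x)$, then $rx=x$;
\item[(QP2)] if $\hgt(rx)>\hgt(x)$ and $\hgt(crx)<\hgt(cx)$, then $rx=cx$.
\end{enumerate}
It is \emph{bounded below} if $\hgt$ is bounded below on each orbit.
\end{dfn}

Let $\cH$ be the Iwahori--Hecke algebra of $(W,S)$ over $\Z[v,v^{-1}]$, with basis $\{T_w\}_{w\in W}$ normalised by $(T_c-v)(T_c+v^{-1})=0$ for $c\in S$. Let $h\mapsto\ov h$ be the ring involution of $\cH$ with $\ov v=v^{-1}$ and $\ov{T_c}=T_c^{-1}=T_c-(v-v^{-1})$, cf.\ \cite{KL}.

\begin{thm}[{\cite[Theorem 7.1]{RV}}]\label{module}
Let $X$ be quasiparabolic and let $\kappa\in\{v,-v^{-1}\}$. The free $\Z[v,v^{-1}]$-module with basis $X$ is an $\cH$-module in which, for $c\in S$,
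$$T_c\,x=\begin{cases}cx&\text{if $\hgt(cx)>\hgt(x)$;}\\
cx+(v-v^{-1})x&\text{if $\hgt(cx)<\hgt(x)$;}\\
\kappa x&\text{if $\hgt(cx)=\hgt(x)$.}\end{cases}$$
\end{thm}

We write $\cM(X)$ for this module when $\kappa=v$, and $\cN(X)$ when $\kappa=-v^{-1}$.

\begin{dfn}[{\cite[\S3]{Mar}}]
A \emph{bar operator} on $\cM(X)$ or $\cN(X)$ is an additive map $m\mapsto\ov m$ which satisfies $\ov{hm}=\ov h\,\ov m$ for all $h\in\cH$ and fixes the element of minimal height in each orbit.
\end{dfn}

Rains and Vazirani proposed the following conjecture \cite[Conjecture 8.4]{RV}. We give it in the form stated by Marberg \cite[\S1]{Mar}.

\begin{conj}\label{RVC}
If $X$ is quasiparabolic and bounded below, then $\cM(X)$ and $\cN(X)$ have bar operators.
\end{conj}

Marberg \cite[\S3]{Mar} has shown that a bar operator is unique, is an involution, and yields Kazhdan--Lusztig bases and $W$-graphs. The conjecture is known for $X=W/W_I$ by Deodhar \cite{Deo}, and for quasiparabolic twisted conjugacy classes of twisted involutions by Marberg \cite{Mar}. See \cite{Zh} for recent work on the $W$-graph of affine fixed-point-free involutions. Brenti, Caselli and Marietti \cite{BCM,Mari} gave a sufficient condition for the corresponding $R$-polynomials to be well defined, in terms of coherent special matchings. We know of no infinite irreducible Coxeter group of rank at least three for which the conjecture had been proved for all $X$.

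We call $W$ \emph{simply laced} if the product of any two distinct simple reflections has order $2$ or $3$. A diagram has type $T_{p,q,r}$ if it is a tree consisting of three paths, possibly trivial, with a common end.

\begin{dfn}\label{adm}
We call $W$ \emph{admissible} if it is simply laced and each component of its diagram has type $\widetilde A_n$ ($n\ge2$), $\widetilde D_n$ ($n\ge4$) or $T_{p,q,r}$.
\end{dfn}

The types $T_{p,q,r}$ include $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, the finite simply laced types, and infinitely many indefinite types such as $E_n$ for $n\ge10$. So every simply laced affine Weyl group is admissible.

The purpose of this paper is to prove Conjecture \ref{RVC} for all admissible $W$, with no further condition on $X$. We do not settle the conjecture for arbitrary Coxeter groups. In particular, the affine types that are not simply laced are left open.

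The strategy is that of Hu and Zhang \cite{HZ}. To prove a conjecture of Lusztig for symmetric groups, they defined a map on a Hecke module along reduced expressions of involutions. They showed that it is well defined by proving a version of Matsumoto's theorem, with extra transformations at the end of an expression, and then checking each transformation. Their word property was extended to twisted involutions in other groups in \cite{HMP,HH}. Here we prove such a property for arbitrary quasiparabolic sets of simply laced groups. Rains and Vazirani \cite[\S7]{RV} have an algorithm which finds relations for a given $X$, but we need to know the extra transformations for all $X$ at once. In types $\widetilde A_3$ and $\widetilde D_n$ their length is unbounded (Example \ref{long}), and most of our work concerns these types.

The paper is organised as follows. In Section 2 we recall some facts about reduced expressions and prove a few technical lemmas. In Section 3 we prove the word property (Theorem \ref{word}) and describe the extra transformations outside types $\widetilde A_3$ and $\widetilde D_n$. In Section 4 we describe them in these two types (Theorem \ref{Dthm}). In Section 5 we prove the main result, Theorem \ref{main}.

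\section{Reduced expressions}

A quasiparabolic set is \emph{even} if $\hgt(cx)\ne\hgt(x)$ for all $c\in S$ and $x\in X$. Then $\hgt(wx)\equiv\hgt(x)+\ell(w)\pmod 2$ and $\cM(X)=\cN(X)$. The general case will be reduced to the even one in Theorem \ref{main}.

\medskip
\textbf{Until Theorem \ref{main}, we assume that $W$ is simply laced and that $X$ is even, transitive and bounded below.} We call $c\in S$ a \emph{descent} of $x$ if $\hgt(cx)<\hgt(x)$.

\begin{lem}[{\cite[\S2]{RV}}]\label{min}
Let $I\subseteq S$. Each $W_I$-orbit in $X$ is a quasiparabolic $W_I$-set and contains exactly one element $f$ with no descent in $I$. For $z$ in this orbit,
$$\hgt(z)=\hgt(f)+\min\{\ell(w)\mid w\in W_I,\ wf=z\}.$$
\end{lem}

Let $x_0$ be the element of $X$ with no descents. We may assume that $\hgt(x_0)=0$.

\begin{dfn}
A \emph{reduced expression} for $x\in X$ is a sequence $(c_1,\dots,c_l)$ in $S$ such that $x=c_1\cdots c_lx_0$ and $l=\hgt(x)$. We write $\cR(x)$ for the set of the products $c_1\cdots c_l\in W$, and we define
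$$L(x):=\{rx\mid r\in R,\ \hgt(rx)<\hgt(x)\}.$$
\end{dfn}

The reduced expressions for $x$ are exactly the reduced words of the elements of $\cR(x)$. For $w\in W$ let $\Inv(w):=\{r\in R\mid\ell(rw)<\ell(w)\}$.

\begin{lem}\label{lower}
Let $x\in X$ and $c\in S$.

1) If $z\in L(x)$ and $z\ne cx$, then $cz\in L(cx)$.

2) If $w\in\cR(x)$, then $r\mapsto rx$ is a bijection from $\Inv(w)$ to $L(x)$.

3) If $h\in W$ fixes $x_0$, then every fibre of the map $\Inv(h)\to X$, $r\mapsto rx_0$, has even size.
\end{lem}

\begin{proof}
1) Write $z=rx$, so that $cz=(crc)cx$. The heights of $cz$ and $cx$ differ, by parity. If $\hgt(cx)<\hgt(cz)$, then (QP2) applied to $r$, $c$ and $z$ gives $x=cz$, which is excluded.

2), 3) By 1), multiplication by $c$ is a bijection from $L(x)\setminus\{cx\}$ to $L(cx)\setminus\{x\}$. Exactly one of $cx\in L(x)$ and $x\in L(cx)$ holds. As $L(x_0)=\emptyset$, it follows that $|L(x)|=\hgt(x)$. Identifying a finite set with the sum of its elements in $\mathbb F_2X$, we also get $L(cx)=cL(x)+x$. Iterating along a reduced word gives
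$$L(wx_0)=\sum_{r\in\Inv(w)}rwx_0\qquad\text{in $\mathbb F_2X$, for every $w\in W$.}$$
If $w\in\cR(x)$, the sum has $|L(x)|$ terms, which proves 2). Taking $w=h$ proves 3).
\end{proof}

\begin{lem}\label{stable}
Suppose that $f\in X$ has no descent in $I$, and that $h\in W_I$ fixes $f$. Then $hL(f)=L(f)$. Moreover, if $c$ is a descent of $f$ and $cf$ has no descent in $I$, then $h$ fixes $cf$.
\end{lem}

\begin{proof}
Let $z\in L(f)$. By Lemma \ref{min}, $z\notin W_If$. So Lemma \ref{lower} 1) and induction on $\ell(w)$ give $wz\in L(wf)$ for all $w\in W_I$. This proves the first claim. In particular $\hgt(hcf)\le\hgt(f)-1=\hgt(cf)$, and Lemma \ref{min} gives the second.
\end{proof}

By a \emph{subproduct} of $(c_1,\dots,c_l)$ we mean the product of a subsequence.

\begin{lem}\label{chain}
Let $s,t\in S$ and $y\in X$ with $sty=y$. Let $c_1,\dots,c_l\in S$, put $y_0:=y$ and $y_i:=c_iy_{i-1}$, and suppose that $\hgt(y_i)=\hgt(y)-i$. Suppose also that $y_i$ has no descent in $I_i:=\{s,t,c_1,\dots,c_i\}$ for $0\le i\le l$. Then $st$ fixes $w'y_l$ for every subproduct $w'$ of $(c_1,\dots,c_l)$.
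\end{lem}

\begin{proof}
Let $\Gamma_i\subseteq W_{I_i}$ be generated by the elements $w'^{-1}stw'$, where $w'$ is a subproduct of $(c_1,\dots,c_i)$. We show by induction that $\Gamma_i$ fixes $y_i$. This is clear for $i=0$. If $\Gamma_{i-1}$ fixes $y_{i-1}$, then it fixes $y_i$ by Lemma \ref{stable}. So does $c_i\Gamma_{i-1}c_i$, and these two groups generate $\Gamma_i$.
\end{proof}

\section{Reduced expressions and braid $X$-transformations}

\begin{dfn}
Let $s\ne t$ in $S$ and $y\in X$. The triple $(s,t,y)$ is \emph{critical} if $sy=ty$, this element $x$ is higher than $y$, and $cx=y$ for every descent $c$ of $x$.

A \emph{braid $X$-transformation} of a reduced expression is either an ordinary braid move or a replacement
$$(\dots,s,c_1,\dots,c_l)\longmapsto(\dots,t,c_1,\dots,c_l),$$
where $(s,t,y)$ is critical and $(c_1,\dots,c_l)$ is a reduced expression for $y$.
\end{dfn}

\begin{thm}\label{word}
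Any two reduced expressions for $x\in X$ are related by a series of braid $X$-transformations.
\end{thm}

\begin{proof}
We use induction on $\hgt(x)$. By the induction hypothesis, expressions with the same first letter are related. Let $s\ne t$ be descents of $x$. It suffices to relate one expression beginning with $s$ to one beginning with $t$.

\smallskip
{\it Case 1.} $sx\ne tx$. As $X$ is even, the stabiliser of $x$ in $\langle s,t\rangle$ lies in the group $\langle st\rangle$. This group has prime order and does not fix $x$, so $\langle s,t\rangle$ acts freely on the orbit of $x$. By Lemma \ref{min}, $x$ has a reduced expression beginning with a reduced word for the longest element of $\langle s,t\rangle$. An ordinary braid move now suffices.

\smallskip
{\it Case 2.} $sx=tx$, and $cx\ne sx$ for some descent $c$ of $x$. We apply Case 1 to the pairs $s,c$ and $c,t$.

\smallskip
{\it Case 3.} Otherwise $(s,t,sx)$ is critical, and a transformation of the second kind applies.
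\end{proof}

We call $w\in W$ an \emph{$(s,t)$-element} if $s$ is the only left descent of $sw$ and $t$ is the only left descent of $tw$. If $w=w'w''$ is an $(s,t)$-element and $\ell(w)=\ell(w')+\ell(w'')$, then $w'$ is one too. Every left descent of an $(s,t)$-element is adjacent to both $s$ and $t$ in the diagram.

\begin{lem}\label{element}
If $(s,t,y)$ is critical, then every $w\in\cR(y)$ is an $(s,t)$-element.
\end{lem}

\begin{proof}
We have $sw\in\cR(x)$, where $x=sy$. Suppose that $c\ne s$ is a left descent of $sw$. Then $c$ is a descent of $x$, so $cx=sx$ and the orbit $\langle s,c\rangle x$ has two elements. But $sw$ has a reduced word beginning with $s,c$, so this orbit contains elements of three different heights. This is a contradiction. The same argument applies to $t$.
\end{proof}

\begin{dfn}
Let $(s,t,y)$ be critical. A reduced expression for $y$ is \emph{tame} if $st$ fixes $w'x_0$ for each of its subproducts $w'$.
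\end{dfn}

In what follows we write $\widetilde D_3$ for $\widetilde A_3$. By a \emph{fork} we mean two vertices of a component of type $\widetilde D_n$ ($n\ge3$) which have the same neighbours.

\begin{prop}\label{tame}
Let $W$ be admissible and let $(s,t,y)$ be critical. If $\{s,t\}$ is not a fork, then every reduced expression for $y$ is tame.
\end{prop}

\begin{proof}
If $s$ and $t$ have no common neighbour, then $1$ is the only $(s,t)$-element. Hence $y=x_0$ and there is nothing to prove. Otherwise, by inspection of the diagrams in Definition \ref{adm}, they have a unique common neighbour $c_1$. Moreover, the component of $c_1$ in $S\setminus\{s,t\}$ is a path $c_1,\dots,c_N$, and $c_2,\dots,c_N$ commute with $s$ and $t$.

We claim that every reduced word of an $(s,t)$-element has the form $(c_1,\dots,c_l)$. The first letter is $c_1$. Suppose that $w=c_1\cdots c_jc$ is an $(s,t)$-element of length $j+1$. Then $c\in\{s,t,c_1,\dots,c_{j-1},c_{j+1}\}$, for otherwise $c$ would be a left descent of $w$. If $c=c_i$ with $i<j$, then $w=c_{i+1}c_1\cdots c_j$ has the left descent $c_{i+1}$. If $c=s$, then $sw=c_1sc_1c_2\cdots c_j$ has the left descent $c_1$, and similarly if $c=t$. So $c=c_{j+1}$, which proves the claim.

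By Lemma \ref{element}, $(c_1,\dots,c_l)$ with $l=\hgt(y)$ is the only reduced expression for $y$. Hence $c_i\cdots c_1y$ has no descent other than $c_{i+1}$, and Lemma \ref{chain} applies.
\end{proof}

\section{Critical triples when $W$ has type $\widetilde D_n$}

In this section $W$ has type $\widetilde D_n$ with $n\ge3$. It acts on $\R^n$, with coordinates $\xi_1,\dots,\xi_n$, as the group generated by the reflections in the \emph{walls} $\xi_i\pm\xi_j=m$, where $i\ne j$ and $m\in\Z$. The fundamental alcove is
$$A:\qquad|\xi_1|<\xi_2<\cdots<\xi_{n-1}<\min(\xi_n,1-\xi_n).$$
The simple reflections $s,t,u_1,\dots,u_{n-3},a,b$ have the walls
$$\begin{gathered}
s:\ \xi_2=\xi_1,\qquad t:\ \xi_2=-\xi_1,\qquad u_i:\ \xi_{i+1}=\xi_{i+2},\\
a:\ \xi_{n-1}=\xi_n,\qquad b:\ \xi_{n-1}=1-\xi_n.
\end{gathered}$$
Every fork is carried to $\{s,t\}$ by a diagram automorphism. We put
$$g:=u_1\cdots u_{n-3}\,ab\,u_{n-3}\cdots u_1.$$
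For $j\ne2$, $\varepsilon=\pm$ and $m\in\Z$, let $r(j,\varepsilon,m)$ be the reflection in the wall $\xi_2=m+\varepsilon\xi_j$. We call it a \emph{$j$-reflection}.

The aim of this section is the following theorem.

\begin{thm}\label{Dthm}
Let $(s,t,y)$ be critical and let $w\in\cR(y)$. Then one of the following holds.
\begin{enumerate}
\item[a)] Every reduced word of $w$ is tame.
\item[b)] $w=(gst)^kgs$ or $w=(gst)^kgt$ with $k\ge1$, and $st$ fixes every element of $\langle u_1,\dots,u_{n-3},a,b\rangle x_0$.
\item[c)] $w=(gst)^ku_1\cdots u_{n-3}a$ or $w=(gst)^ku_1\cdots u_{n-3}b$ with $k\ge1$, and both $st$ and $ab$ fix every element of $\langle s,t,u_1,\dots,u_{n-3}\rangle x_0$.
\end{enumerate}
\end{thm}

Let $w$ be an $(s,t)$-element. Choose $p=(p_1,\dots,p_n)\in wA$ with no coordinate in $\frac12\Z$, and let $\mu_i$ be the distance from $p_i$ to $\Z$. The numbers $\mu_i$ are distinct.

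\begin{lem}\label{strip}
We have $\mu_1=|p_1|<p_2$ and $\mu_1<\mu_3<\cdots<\mu_n$. Moreover $p_j=\mu_j$ for $3\le j<n$, $p_n\in\{\mu_n,1-\mu_n\}$, and
$$\Inv(w)=\{r(j,\varepsilon,m)\mid j\ne2,\ \mu_1<m+\varepsilon p_j<p_2\}.$$
Every reduced word of $w$ is an initial segment of the infinite word $gstgst\cdots$, up to interchanging the two letters in some of its factors $ab$ and $st$.
\end{lem}

\begin{proof}
The definition of an $(s,t)$-element says that $wA$ and $A$ lie on the same side of the walls of $s$, of $t$, of $scs$ for $c\in S\setminus\{s\}$, and of $tct$ for $c\in S\setminus\{t\}$. This gives $p_2>|p_1|$ and
$$|p_1|<p_3<\cdots<p_{n-1}<\min(p_n,1-p_n),$$
where for $n=3$ the last display means $|p_1|<\min(p_3,1-p_3)$. Replacing $p_2$ by a number slightly larger than $\mu_1$ gives a point of $A$. The walls crossing the segment from this point to $p$ are the ones listed.

At a crossing, two coordinates have the same distance to $\Z$, say the $i$-th and $(i+1)$-st smallest. The corresponding letter is $s$ or $t$ if $i=1$, it is $u_{i-1}$ if $1<i<n-1$, and it is $a$ or $b$ if $i=n-1$. So the segment gives a reduced word of the stated form. This applies to every left factor of $w$, and the last claim follows.
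\end{proof}

From now on $(s,t,y)$ is critical and $w\in\cR(y)$. By Lemmas \ref{element} and \ref{strip}, Lemma \ref{chain} applies to any initial segment of $(u_1,\dots,u_{n-3},a)$ or $(u_1,\dots,u_{n-3},b)$ with which a reduced expression for $y$ begins. If $\ell(w)\le n-2$, this proves a) of Theorem \ref{Dthm}.

\medskip
\textbf{For the rest of the proof of Theorem \ref{Dthm}, we assume that $\ell(w)\ge n-1$.} Then $w$ involves both $a$ and $b$, and $p_2>1-\mu_n$. Define $k\ge0$ by
$$k+\mu_1<p_2<k+1+\mu_1,$$
so that $k$ is the number of complete factors $st$ in $w$. Let $G$ be the stabiliser of $y$. For reflections $r,r'$ we write $r\sim r'$ if $ry=r'y$, that is, if $rr'\in G$. Lemmas \ref{lower} and \ref{stable} give three facts.
\begin{enumerate}
\item[(E1)] Distinct elements of $\Inv(w)$ are not equivalent.
\item[(E2)] If $r\in\Inv(w)$, then $(st)r(st)$ is equivalent to an element of $\Inv(w)$.
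\item[(E3)] If $h\in G$, then each equivalence class contains an even number of reflections whose walls separate $p$ from $hp$.
\end{enumerate}
For (E3), apply Lemma \ref{lower} 3) to $w^{-1}hw$ and conjugate by $w$.

For $\alpha\in\frac12\Z$ let $[i,\alpha]$ be the hyperplane $\xi_i=\alpha$, and let $\lambda_{i,\alpha}$ be the reflection in it. We have $st=\lambda_{1,0}\lambda_{2,0}$, $ab=\lambda_{n-1,1/2}\lambda_{n,1/2}$, and
\begin{equation}\label{prod}
r(j,+,m)\,r(j,-,m')=\lambda_{2,(m+m')/2}\,\lambda_{j,(m'-m)/2}.
\end{equation}
Write $[i,\alpha]\approx[j,\beta]$ if $\lambda_{i,\alpha}\lambda_{j,\beta}\in G$. This is a $G$-invariant equivalence relation. Let $\fM$ be the set of $[i,\alpha]$ with $\alpha\in\Z$ and $[i,\alpha]\approx[1,0]$.

\begin{lem}\label{mirrors}
There are integers $d_i\ge0$ such that $\fM=\{[i,\alpha]\mid\alpha\in d_i\Z\}$. We have $d_n=1$, and $G$ preserves $\fM$. If $k\ge1$, then $d_2=0$ or $d_2>k$.
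\end{lem}

\begin{proof}
Clearly $[1,0],[2,0]\in\fM$. Apply Lemma \ref{chain} to $(u_1,\dots,u_{n-3},a)$ and to $(u_1,\dots,u_{n-3},b)$, and take the subproducts which omit one letter. We find that $st$ fixes $ry$ for $r=r(j,+,0)$ with $3\le j\le n$, and for $r=r(n,-,1)$. The elements $r(st)r\in G$ are $\lambda_{1,0}\lambda_{j,0}$ and $\lambda_{1,0}\lambda_{n,1}$. So $\fM$ contains $[n,1]$ and every $[j,0]$.

The set $\fM$ is stable under the reflection in any of its members. A subset of $\Z$ which contains $0$ and is stable under the reflection in each of its points is a subgroup. This gives the $d_i$, with $d_n=1$.

Let $h\in G$. Then $h\fM$ is an equivalence class of hyperplanes $[i,\alpha]$ with $\alpha\in\Z$, and it has a member in every coordinate direction. Its members in direction $n$ lie in $\fM$, so $h\fM=\fM$.

Finally, for $1\le m\le k$ both $r(1,\pm,m)$ lie in $\Inv(w)$. By (E1) and \eqref{prod}, $[2,m]\notin\fM$.
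\end{proof}

\begin{lem}\label{ending}
Suppose that $d_2\ne1$ and $d_j=1$.

1) Every reflection equivalent to a $j$-reflection is a $j$-reflection.

2) If $\mu_2<\mu_j$, then $[2,\alpha]\in\fM$, where $\alpha$ is the integer nearest to $p_2$.

3) If $\mu_2>\mu_j$, let $\alpha$ be the element of $\frac12+\Z$ nearest to $p_2$. Then $2\alpha\in d_2\Z$, and $[2,\alpha]\approx[j,\beta]$ for all $\beta\in\frac12+\Z$.
\end{lem}

\begin{proof}
1) An element of $G$ permutes the coordinate directions and preserves the set $Q=\{i\mid d_i\ne1\}$. The only transposition which maps $(Q\setminus\{2\})\cup\{j\}$ to $Q$ is $(2\ j)$.

2), 3) Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The translation $\lambda_{j,1}\lambda_{j,0}$ by $2e_j$ lies in $G$. Put $m:=\lfloor p_2-p_j\rfloor$ and $m':=\lfloor p_2+p_j\rfloor+1$. The $j$-reflections whose walls separate $p$ from $p+2e_j$ are
$$r(j,+,m),\quad r(j,+,m-1),\quad r(j,-,m'),\quad r(j,-,m'+1).$$
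By 1) and (E3), they split into two pairs of equivalent reflections. The product of two of them with the same sign shifts $\xi_2$ by $\pm1$, so it does not preserve $\fM$. Hence each pair has one reflection of each sign.

Put $\alpha:=(m+m')/2$. Suppose that $r(j,+,m)\sim r(j,-,m'+1)$ and $r(j,+,m-1)\sim r(j,-,m')$. By \eqref{prod}, the reflections of $\R$ in $\alpha\pm\frac12$ preserve $d_2\Z$. Hence $d_2=2$ and $\alpha\pm\frac12\in\Z$. Since $d_j=1$, \eqref{prod} then shows that both $[2,\alpha\pm\frac12]$ lie in $\fM$, which contradicts $d_2\ne1$.

Therefore $r(j,+,m)\sim r(j,-,m')$. So $[2,\alpha]\approx[j,\beta]$ for some $\beta\equiv\alpha\pmod\Z$, and $2\alpha\in d_2\Z$. The same holds for every such $\beta$, because $\lambda_{j,\beta+1}\lambda_{j,\beta}$ is the translation by $2e_j$. From the definitions of $m$ and $m'$, the number $\alpha$ is the integer nearest to $p_2$ if $\mu_2<\mu_j$, and the element of $\frac12+\Z$ nearest to $p_2$ otherwise.
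\end{proof}

\begin{cor}\label{three}
Exactly one of the following holds:
\begin{enumerate}
\item[(O)] $k=0$ and $d_2=1$;
\item[(I)] $k\ge1$, $d_2=k+1$ and $k+1-\mu_n<p_2<k+1+\mu_1$;
\item[(II)] $k\ge1$, $d_2=2k+1$ and $k+\mu_n<p_2<k+1-\mu_n$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma \ref{ending} with $j=n$. If $k=0$, then $1-\mu_n<p_2<1+\mu_1$. So $d_2\ne1$ would give $[2,1]\in\fM$, which is absurd.

Let $k\ge1$, so that $d_2=0$ or $d_2>k$. If $\mu_2<\mu_n$, then the integer nearest to $p_2$ is $k$ or $k+1$, and it lies in $d_2\Z$. This gives (I). If $\mu_2>\mu_n$, then $2k+1\in d_2\Z$, which gives (II).
\end{proof}

\begin{lem}\label{short}
Let $j\ne2$. If $\Inv(w)$ contains $r(j,\varepsilon,1)$ for some $\varepsilon$, then $d_j=1$. In particular, if $k\ge1$, then $d_j=1$ for all $j\ne2$.
\end{lem}

\begin{proof}
We may assume that $j\ne n$. If $j\ge3$, the hypothesis implies that $r(j,-,1)\in\Inv(w)$. If $j=1$, we may assume that $r(1,+,1)\in\Inv(w)$, after changing the sign of $\xi_1$ and interchanging $s$ and $t$. In both cases the conjugate of this reflection by $st$ is $r_0:=r(j,+,-1)$. By (E2), $h:=r'r_0\in G$ for some $r'\in\Inv(w)$. Note that $r_0$ maps $[2,0]$ to $[j,1]$. There are three possibilities.

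\smallskip
{\it Case 1.} $r'$ is not a $j$-reflection. Then $r'$ preserves $[j,1]$, so $[j,1]=h[2,0]\in\fM$.

\smallskip
{\it Case 2.} $r'=r(j,-,m)$, where $1\le m\le k+1$. By \eqref{prod}, $h=\lambda_{2,(m-1)/2}\lambda_{j,(m+1)/2}$. Thus $m-1\in d_2\Z$. By Corollary \ref{three} we have $d_2>k$, so $m=1$ and $[j,1]\approx[2,0]$.

\smallskip
{\it Case 3.} $r'=r(j,+,m)$, where $0\le m\le k+1$. Then $G$ contains the translation by $(m+1)(e_j-e_2)$, and $d_2$ divides $m+1$.

In case (O), either $m=0$ or $m=1$. If $m=0$, then $d_j=1$ because $G$ preserves $\fM$. If $m=1$, then $G$ contains the translations by $2e_2$ and $2(e_j-e_2)$. So it contains $\lambda_{j,1}\lambda_{j,0}$, and again $d_j=1$.

In case (II) we have $m\le k$, since $p_2<k+1-\mu_n$. So $2k+1$ cannot divide $m+1$.

In case (I) we must have $m=k$. Consider the walls separating $p$ from $p+(k+1)(e_j-e_2)$. As $|p_2-(k+1)|<\mu_n$, the $n$-reflections among them are exactly the $n$-reflections in $\Inv(w)$. There is at least one. By (E1) and Lemma \ref{ending} 1), each is the only member of its class among these walls. This contradicts (E3).
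\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
We follow the cases of Corollary \ref{three}.

\smallskip
{\it Case} (O). Fix a reduced word of $w$, and let $r_1,r_2,\dots$ be the elements of $\Inv(w)$ in the corresponding order. The first $n-3$ of them are $r(j,+,0)$ with $3\le j<n$, and they permute the hyperplanes $[i,0]$. By Lemmas \ref{mirrors} and \ref{short}, each of the others is a $j$-reflection with $d_j=d_2=1$, so it preserves $\fM$.

Every subproduct has the form $w'=r_{i_1}\cdots r_{i_l}w$ with $i_1<\cdots<i_l$. The element $r_{i_l}\cdots r_{i_1}$ maps $[1,0]$ and $[2,0]$ into $\fM$. Hence it conjugates $st$ into $G$, which means that $st$ fixes $w'x_0$. This proves a).

\smallskip
{\it Case} (I). By Lemma \ref{short}, we can apply Lemma \ref{ending} with $j=1$. If $\mu_2>\mu_1$, then $k+1$ would divide $2k+1$, which is false. So $|p_2-(k+1)|<\mu_1$, and $w$ has the form given in b).

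On $A$, the distances of the coordinates to $\Z$ increase with the index. Since $\mu_2$ is the smallest of the $\mu_i$, the element $w^{-1}$ maps $[2,k+1]$ to $[1,0]$. Thus the stabiliser $w^{-1}Gw$ of $x_0$ contains $\lambda_{1,0}\lambda_{i,\alpha}$ for all $i\ge2$ and $\alpha\in\Z$. These elements include all conjugates of $st$ under $\langle u_1,\dots,u_{n-3},a,b\rangle$. This proves b).

\smallskip
{\it Case} (II). Here $w$ has the form given in c). Since $\mu_2$ is the largest of the $\mu_i$, the element $w^{-1}$ maps $[2,k+\frac12]$ to $[n,\frac12]$. By Lemma \ref{short} and Lemma \ref{ending} 3), the stabiliser of $x_0$ contains
$$\lambda_{i,0}\lambda_{i',0}\quad\text{and}\quad\lambda_{i,\pm1/2}\lambda_{n,1/2}\qquad\text{for all $i,i'<n$.}$$
These elements include all conjugates of $st$ and of $ab$ under $\langle s,t,u_1,\dots,u_{n-3}\rangle$. This proves c).
\end{proof}

The next example shows that $k$ is unbounded. It is not needed for the main result. It uses the even double cover, which is recalled in the proof of Theorem \ref{main}.

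\begin{exa}\label{long}
Fix $d\ge2$. Let $X$ be the set of affine functions $\pm\xi_i+m$ with $m\in\Z$, modulo $\phi\equiv-\phi\equiv\phi+2d$. Call $i$ the index of such a function. Represent each class by the function whose value at a fixed generic point of $A$ lies in $(0,d)$. In increasing order of these values, the indices read
$$1,2,\dots,n,n,\dots,2,1,1,2,\dots,2,1.$$
Let $\hgt(\phi)$ be the number of earlier terms whose index differs from that of $\phi$. Simple reflections change the height by at most $1$.

Two distinct elements of equal height have the same index, whereas a reflection either fixes an element or changes its index. This gives (QP1). The hypothesis of (QP2) forces $\hgt(rx)=\hgt(cx)=\hgt(x)+1=\hgt(crx)+1$. If $rx\ne cx$, two consecutive heights would each occur twice. But a height which occurs twice is a multiple of $n-1\ge2$. So $X$ is quasiparabolic.

The highest element $d-\xi_1$ has the two descents $s$ and $t$, and both send it to $d-\xi_2$. In the even double cover this gives a critical triple with $w=(gst)^{d-1}gs$. The reduced words of $w$ are not tame, since $st$ moves the element $gs\cdot\xi_1=1-\xi_2$.
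\end{exa}

\section{Proof of Conjecture \ref{RVC} when $W$ is admissible}

For $s,t\in S$ put $\theta:=T_s-T_t=\ov{T_s}-\ov{T_t}$. If $st$ fixes $z\in X$, then $\theta z=0$ by Theorem \ref{module}.

\begin{lem}\label{keytame}
Let $(s,t,y)$ be critical. If $w\in\cR(y)$ has a tame reduced word, then $\theta\,\ov{T_w}x_0=0$.
\end{lem}

\begin{proof}
The vector $\ov{T_w}x_0$ is a linear combination of the elements $w'x_0$, where $w'$ runs over the subproducts of this word. Each of them is killed by $\theta$.
\end{proof}

This is an instance of the coherence condition of \cite{BCM,Mari}. The remaining cases need a different argument.

\begin{lem}\label{keylong}
In cases b) and c) of Theorem \ref{Dthm}, we have $\theta\,\ov{T_w}x_0=0$.
\end{lem}

\begin{proof}
By symmetry we may assume that $w$ ends with $s$ in case b) and with $a$ in case c).

\smallskip
{\it Step 1. The extended algebra.} Let $\sigma$ and $\sigma'$ be the diagram automorphisms which interchange $s,t$ and $a,b$ respectively and fix the other generators. Put $\cH':=\cH\rtimes\langle\sigma,\sigma'\rangle$, and extend the bar involution by fixing $\sigma$ and $\sigma'$. The elements
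$$T_0:=\sigma,\quad T_1:=T_s,\quad T_{i+1}:=T_{u_i},\quad T_{n-1}:=T_a,\quad T_n:=\sigma'$$
satisfy the relations of the affine Hecke algebra of type $\widetilde C_n$, with parameter $1$ at the two ends. Define
$$C:=T_1\cdots T_{n-1},\qquad Y=Y_1:=C\sigma'T_{n-1}\cdots T_1\sigma,\qquad Y_{i+1}:=T_i^{-1}Y_iT_i^{-1}.$$
We use the following facts from Bernstein's presentation (\cite[\S3]{Lu}; see \cite{Sa} for these formulas). The elements $Y_1,\dots,Y_n$ commute, $Y$ commutes with $T_2,\dots,T_n$, and $Z:=\sum_{i=1}^n(Y_i+Y_i^{-1})$ is central.

Put $D:=T_2\cdots T_{n-1}\sigma'T_{n-1}\cdots T_2$ and $\tau:=T_1\sigma T_1^{-1}$, so that $Y=T_1DT_1\sigma$ and $Y_2=D\tau$. Let $\mathcal L$ be the subalgebra generated by $\tau,T_2,\dots,T_n$. It commutes with $Y$ and contains $Z-(Y+Y^{-1})$. Let $U$ be an $\mathcal L$-stable subspace of an $\cH'$-module. Then $(Y+Y^{-1})^jU\subseteq\sum_iZ^iU$ for all $j\ge0$. As $Z$ commutes with $\sigma$, we obtain:
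\begin{equation}\label{centre}
\text{if $\sigma$ fixes $U$ pointwise, then it fixes $(Y+Y^{-1})^jU$ pointwise.}
\end{equation}
We also record some identities which follow from the definitions:
\begin{equation}\label{ids}
\begin{gathered}
\ov Y=\sigma Y^{-1}\sigma,\qquad Y^{-1}C=\sigma\ov C\sigma',\qquad T_g=D\sigma',\\
(T_gT_sT_t)^k=T_1^{-1}Y^kT_1(\sigma\sigma')^k.
\end{gathered}
\end{equation}
The last one holds because $T_gT_sT_t=T_1^{-1}YT_1\sigma\sigma'$, and this element commutes with $\sigma$ and $\sigma'$.

\smallskip
{\it Step 2. Reformulation.} We work in $\cH'\otimes_{\cH}\cM(X)$, which is the direct sum of the translates of $\cM(X)$ by $1,\sigma,\sigma',\sigma\sigma'$. Put $e:=(1+\sigma)(1+\sigma')x_0$. The element $\theta$ anticommutes with $\sigma$ and commutes with $\sigma'$. For any vector $z$ fixed by $\sigma$ we have
\begin{equation}\label{theta}
\theta z=(1-\sigma)T_1z=(1-\sigma)\ov{T_1}z.
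\end{equation}
The analogous statements hold for $\theta':=T_a-T_b$, $\sigma'$ and $T_{n-1}$.

Apart from its last letter, $w$ is invariant under $\sigma$ and $\sigma'$. Also $\theta x_0=0$, and in case c) $\theta'x_0=0$. Therefore
$$T_we=(1+\sigma)(1+\sigma')y,\qquad\ov{T_w}e=(1+\sigma)(1+\sigma')\ov{T_w}x_0.$$
Both vectors are fixed by $\sigma$. Since $\theta y=0$, we have $\theta T_we=0$. So it suffices to prove that $\theta T_we=\theta\ov{T_w}e$.

\smallskip
{\it Step 3. Case} b). Here $T_w=(T_gT_sT_t)^kT_gT_1$. By \eqref{theta}, $\sigma$ fixes $T_1e$ and $\ov{T_1}e$. Moreover $\sigma$ commutes with $D$, and $\sigma'$ commutes with $D$ and $T_1$. So \eqref{ids} gives $T_1T_we=Y^{k+1}e$, and likewise $\ov{T_1}\,\ov{T_w}e=\ov Y^{k+1}e=\sigma Y^{-k-1}e$. Using \eqref{theta} again,
$$\theta T_we-\theta\ov{T_w}e=(1-\sigma)(Y^{k+1}+Y^{-k-1})e.$$

Let $U$ be the subspace generated from $e$ by $T_2,\dots,T_n$. It is fixed pointwise by $\sigma$. By Theorem \ref{Dthm} b), $\theta U=0$. Hence \eqref{theta} shows that $\tau$ fixes $U$ pointwise, so $U$ is $\mathcal L$-stable. As $Y^{k+1}+Y^{-k-1}$ is a polynomial in $Y+Y^{-1}$, the result follows from \eqref{centre}.

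\smallskip
{\it Step 4. Case} c). Here $T_w=(T_gT_sT_t)^kT_2\cdots T_{n-1}$. The vectors $T_2\cdots T_{n-1}e$ and $\ov{T_2\cdots T_{n-1}}\,e$ are fixed by $\sigma$, and also by $\sigma'$ because $\theta'e=0$. So \eqref{ids} gives
$$T_1T_we=Y^kCe,\qquad\ov{T_1}\,\ov{T_w}e=\ov Y^k\,\ov Ce=\sigma Y^{-k-1}Ce.$$
Therefore
$$\theta T_we-\theta\ov{T_w}e=(1-\sigma)(Y^k+Y^{-k-1})Ce.$$

Let $U'$ be the subspace generated from $e$ by $T_1,\dots,T_{n-2}$. By Theorem \ref{Dthm} c), $\theta U'=\theta'U'=0$. The element $\sigma'$ fixes $U'$ pointwise. So does $\sigma$, by \eqref{theta} and induction on the length of a product of the $T_i$. For $z\in U'$ we have
$$T_{i+1}Cz=CT_iz\quad(1\le i\le n-2),\qquad\tau Cz=C\sigma z=Cz,\qquad\sigma'Cz=Cz,$$
where the last equality uses $\theta'z=0$. Thus $CU'$ is $\mathcal L$-stable, and so is $U:=(1+Y^{-1})CU'$.

We claim that $\sigma$ fixes $U$ pointwise. For $z\in U'$, \eqref{ids} gives
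$$(1-\sigma)(1+Y^{-1})Cz=(1-\sigma)(C-\ov C)z.$$
Now $C-\ov C$ is a linear combination of proper subproducts of $T_1\cdots T_{n-1}$. A subproduct which omits $T_i$ can be written as $C_2C_1$, where $C_1$ involves only $T_1,\dots,T_{i-1}$ and $C_2$ only $T_{i+1},\dots,T_{n-1}$. Since $C_1z\in U'$ and $C_2$ commutes with $\sigma$, the claim follows.

Finally, $Y^k+Y^{-k-1}$ is the product of $1+Y^{-1}$ and a polynomial in $Y+Y^{-1}$. The result follows from \eqref{centre}.
\end{proof}

\begin{lem}\label{keylem}
Let $W$ be admissible. Then the vector $\ov{T_w}x_0$ is the same for all $w\in\cR(x)$, and $\cM(X)$ has a bar operator.
\end{lem}

\begin{proof}
By Theorem \ref{word}, it suffices to show that $\ov{T_{c_1}}\cdots\ov{T_{c_l}}x_0$ is unchanged by each braid $X$-transformation of $(c_1,\dots,c_l)$. This is clear for ordinary braid moves. For the others we need $\theta\,\ov{T_w}x_0=0$ whenever $(s,t,y)$ is critical and $w\in\cR(y)$.

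If $\{s,t\}$ is not a fork, this follows from Proposition \ref{tame} and Lemma \ref{keytame}. Suppose that it is a fork, in a component $I$ of the diagram. By Lemma \ref{element}, $w\in W_I$, and $(s,t,y)$ is critical for the $W_I$-set $W_Ix_0$. So Theorem \ref{Dthm} and Lemmas \ref{keytame} and \ref{keylong} apply.

Put $\ov x:=\ov{T_w}x_0$ for $w\in\cR(x)$, and extend antilinearly. If $\hgt(cx)>\hgt(x)$, then $\ov{T_cx}=\ov{T_c}\,\ov x$ by construction. If $\hgt(cx)<\hgt(x)$, then $x=T_c(cx)$, and the same equality follows from the first case and the quadratic relation.
\end{proof}

We now drop the assumptions made on $X$ in Section 2.

\begin{thm}\label{main}
Conjecture \ref{RVC} is true when $W$ is admissible. In particular, it is true for all simply laced affine Weyl groups.
\end{thm}

\begin{proof}
We may assume that $X$ is transitive, with minimal element $x_0$. Let $\widetilde X=X\times\Z/2$ be the even double cover of \cite[\S3]{RV}. The group $W\times\langle s_0\rangle$, where $s_0$ is a new simple reflection commuting with $W$, acts on it by
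$$w(x,i)=(wx,i+\ell(w)),\qquad s_0(x,i)=(x,i+1).$$
The element $\tilde x:=(x,\hgt(x))$ has height $\hgt(x)$, and $s_0\tilde x$ has height $\hgt(x)+1$. By \cite[\S3]{RV}, $\widetilde X$ is an even quasiparabolic set. It is transitive with minimal element $\tilde x_0$, and $W\times\langle s_0\rangle$ is admissible. So $\cM(\widetilde X)$ has a bar operator by Lemma \ref{keylem}.

We finish as in \cite[\S3]{Mar}. By \cite[Proposition 7.7]{RV}, the maps $x\mapsto(T_{s_0}+v^{-1})\tilde x$ and $x\mapsto(T_{s_0}-v)\tilde x$ embed $\cM(X)$ and $\cN(X)$, respectively, as $\cH$-submodules of $\cM(\widetilde X)$. Each submodule is generated by the image of $x_0$. This image is fixed by the bar operator, since $T_{s_0}+v^{-1}$ and $T_{s_0}-v$ are bar invariant. Hence the bar operator restricts to bar operators on $\cM(X)$ and $\cN(X)$.
\end{proof}

Combining Theorem \ref{main} with Marberg's results \cite[\S3]{Mar}, we obtain the following.

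\begin{cor}
Let $W$ be admissible and let $X$ be quasiparabolic and bounded below. Then each of $\cM(X)$ and $\cN(X)$ has a unique basis $\{C_x\}_{x\in X}$ such that $\ov{C_x}=C_x$ and $C_x-x$ lies in the $v^{-1}\Z[v^{-1}]$-span of $X$. Each of these bases defines a $W$-graph on $X$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BCM}
{\sc F.~Brenti, F.~Caselli and M.~Marietti}, {\em Diamonds and Hecke algebra representations}, Int. Math. Res. Not. (2006), Art. ID 29407.

\bibitem{Deo}
{\sc V.~Deodhar}, {\em On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra, {\bf 111} (1987), 483--506.

\bibitem{HMP}
{\sc Z.~Hamaker, E.~Marberg and B.~Pawlowski}, {\em Involution words II: braid relations and atomic structures}, J. Algebraic Combin., {\bf 45} (2017), 701--743.

\bibitem{HH}
{\sc M.~Hansson and A.~Hultman}, {\em A word property for twisted involutions in Coxeter groups}, J. Combin. Theory Ser. A, {\bf 161} (2019), 220--235.

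\bibitem{HZ}
{\sc J.~Hu and J.~Zhang}, {\em On involutions in symmetric groups and a conjecture of Lusztig}, Adv. Math., {\bf 287} (2016), 1--30.

\bibitem{KL}
{\sc D.~Kazhdan and G.~Lusztig}, {\em Representations of Coxeter groups and Hecke algebras}, Invent. Math., {\bf 53} (1979), 165--184.

\bibitem{Lu}
{\sc G.~Lusztig}, {\em Affine Hecke algebras and their graded version}, J. Amer. Math. Soc., {\bf 2} (1989), 599--635.

\bibitem{Mar}
{\sc E.~Marberg}, {\em Bar operators for quasiparabolic conjugacy classes in a Coxeter group}, J. Algebra, {\bf 453} (2016), 325--363; arXiv:1408.0589.

\bibitem{Mari}
{\sc M.~Marietti}, {\em Kazhdan--Lusztig $R$-polynomials for pircons}, J. Algebra, {\bf 534} (2019); arXiv:1907.00858.

\bibitem{RV}
{\sc E.~Rains and M.~Vazirani}, {\em Deformations of permutation representations of Coxeter groups}, J. Algebraic Combin., {\bf 37} (2013), 455--502; arXiv:1008.1037.

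\bibitem{Sa}
{\sc S.~Sahi}, {\em Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math., {\bf 150} (1999), 267--282.

\bibitem{Zh}
{\sc Y.~Zhang}, {\em Classification of molecules in an affine fixed-point-free $W$-graph}, (2026), preprint, arXiv:2608.03792.

\end{thebibliography}
\end{document}
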